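\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{notation}[Prop]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Homotopy theory of extension types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $K\le L$ if $K\in AE(X)$ implies $L\in AE(X)$ for all compact $X$. Dydak's dimension algebra describes this relation between infinite symmetric products. We describe it between the complexes themselves. There are two main results:
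\par 1. For countable connected CW complexes, $K\le L$ if and only if every saturated $K$-null complex is $L$-null. If $K$ is finite, this means that the nullification $P_KL$ is contractible. No class of test complexes gives such a criterion for all uncountable $K$.
\par 2. The Hurewicz Theorem of extension theory ($L\in AE(X)$ iff $SP(L)\in AE(X)$, for all finite-dimensional compact $X$) holds for a connected complex $L$ if and only if $\pi_1(L)$ satisfies a group-theoretic condition. All nilpotent groups and all finite solvable groups satisfy it; some metabelian groups do not.
\par As applications we solve the problem of Dydak and Levin on Moore spaces $M(G,1)$, show that no countable complex represents the extension dimension of the Pontryagin surface, and classify finite complexes in the Stable Extension Algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{notation}\label{notation}
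A {\bf complex} is a pointed connected CW complex, and the letters $K$, $L$, $M$, $W$, $Z$ stand for complexes. CW pairs $(P,Q)$ and polyhedra need not be connected. Homology is reduced. $SP(K)$ is the infinite symmetric product, and $M(G,n)$, $n\ge2$, is the simply connected Moore space. The Abelianization of a group $G$ is $G^{ab}$.

Compact spaces are Hausdorff, and a compactum is a metrizable compact space. $K\in AE(X)$ means that every map from a closed subset of $X$ to $K$ extends over $X$, and $\dim_G(X)\le n$ means $K(G,n)\in AE(X)$. The space $X$ is always compact or metrizable. CW complexes are absolute neighborhood extensors for such spaces, so the homotopy extension theorem applies and contractible complexes belong to $AE(X)$.
\end{notation}

\begin{Def}
$K\le L$ means that $K\in AE(X)$ implies $L\in AE(X)$ for every compact $X$. Complexes $K$ and $L$ have the same {\bf extension type} if $K\le L\le K$.
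\end{Def}

Dranishnikov and Dydak \cite{DD} asked for necessary and sufficient conditions for two CW complexes to have the same extension type (see also \cite[Problem 7.1]{Dy1}). Disconnected CW complexes all have the type of $S^0$, so nothing is lost by leaving them out.

Dydak answered the question for infinite symmetric products. Let $\dim_G(H_*(K))$ be the least $n$ with $H_n(K;G)\ne0$, or $\infty$ if there is none. Write $\dim(H_*(K))\le\dim(H_*(L))$ if $\dim_G(H_*(K))\le\dim_G(H_*(L))$ for all Abelian groups $G$.

\begin{Thm}[see {\cite[5.9, 7.4, 11.3]{Dy2}}]\label{dydak}
$SP(K)\le SP(L)$ if and only if $\dim(H_*(K))\le\dim(H_*(L))$.
\end{Thm}

One returns from $SP(L)$ to $L$ by the Hurewicz Theorem of extension theory \cite[7.5]{Dy2}. It requires $X$ to be finite-dimensional and $L$ to be nilpotent.

Our first result, Theorem \ref{main}, answers the question of Dranishnikov and Dydak for all countable complexes. They are compared by mapping them to test complexes, which we call saturated. If only the Eilenberg--MacLane complexes of character groups are used as tests, the criterion becomes the inequality in \ref{dydak}. The necessity of the criterion is due in essence to Levin \cite{Lev}, who built on \cite{DW}. The new part is its sufficiency, that is, the existence of enough test complexes. We obtain them by combining the nullification of Bousfield \cite{Bou} and Dror Farjoun \cite{Far} with pure extensions.

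Our second result, Theorem \ref{hurewicz}, determines all complexes for which the Hurewicz Theorem holds. The answer depends only on the fundamental group, and not on its action on the higher homotopy groups. It is explicit when $H_1(L)$ is finitely generated (see \ref{explicit}).

The results have two limits. We do not classify uncountable complexes, and \ref{sharp} shows that no criterion of the same form can do so. For non-compact metrizable spaces we prove the Hurewicz Theorem only under a hypothesis on $H_1(L)$ (see \ref{metric}), which is enough to solve Problem 1.2 of \cite{DL2}.

Two more known results are needed throughout. The first is due to Dranishnikov for compact spaces and to Dydak for metrizable ones.

\begin{Thm}[see \cite{Dr}, {\cite[1.4, 1.5, 7.5]{Dy2}}, {\cite[1.1]{DL2}}]\label{dran}
If $L\in AE(X)$, then $\dim_{H_n(L)}(X)\le n$ for all $n\ge1$. The converse holds if $L$ is simply connected and $X$ is finite-dimensional. For compact $X$ these inequalities are equivalent to $SP(L)\in AE(X)$.
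\end{Thm}

The {\bf Bockstein basis} $\sigma(G)$ of an Abelian group $G$ consists of the following groups, where $p$ runs over primes and $\Tor(G)$ is the torsion subgroup:
\begin{enumerate}
\item[1.] $\Q$, if $G\ne\Tor(G)$;
\item[2.] $\Z_{(p)}$, if $G/\Tor(G)$ is not $p$-divisible;
\item[3.] $\Z/p$, if $G$ is not $p$-divisible;
\item[4.] $\Z/p^\infty$, if $G$ has $p$-torsion or $\Z_{(p)}\in\sigma(G)$.
\end{enumerate}

\begin{Thm}[Bockstein, see {\cite[6.11, 10.6]{Dy2}}]\label{bock}
If $X$ is compact, then $\dim_G(X)\le n$ if and only if $\dim_H(X)\le n$ for all $H\in\sigma(G)$.
\end{Thm}

\section{Null complexes and saturated complexes}

\begin{Def}[see \cite{Bou}, \cite{Far}]
A complex $Z$ is {\bf $K$-null} if every map $\Sigma^nK\to Z$, $n\ge0$, is null-homotopic. Equivalently, the inclusion of constant maps $Z\to\Map(K,Z)$ is a weak equivalence. Given a set $\KK$ of complexes, $Z$ is {\bf $\KK$-null} if it is $K$-null for all $K\in\KK$.
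\end{Def}

\begin{Def}
Let $(P,Q)$ be a CW pair. A map $f:Q\to Z$ is {\bf finitely extendable} if it extends over $Q\cup F$ for every finite subcomplex $F$ of $P$. The complex $Z$ is {\bf saturated} if, for every countable CW pair $(P,Q)$, each finitely extendable map $Q\to Z$ extends over $P$.
\end{Def}

In the language of truncated cohomology this is the strong continuity condition of Levin \cite{Lev}, who verified it for complexes with finite homotopy groups. It depends only on the weak homotopy type of $Z$.

\begin{Prop}\label{EM}
Let $G$ be an Abelian group, $\widehat G=\Hom(G,\Q/\Z)$, and $n\ge1$. The complex $K(\widehat G,n)$ is saturated. It is $K$-null if and only if $\dim_G(H_*(K))>n$.
\end{Prop}

\begin{proof}
One has $H^i(P,Q;\widehat G)=\Hom(H_i(P,Q;G),\Q/\Z)$. Hence a non-zero obstruction in $H^{n+1}(P,Q;\widehat G)$ is detected on a finite subcomplex. Also, the group $[\Sigma^jK,K(\widehat G,n)]=H^{n-j}(K;\widehat G)$ vanishes if and only if $H_{n-j}(K;G)$ does.
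\end{proof}

The corresponding notion for groups is known in algebra as countable equational compactness.

\begin{Def}
A group $\Gamma$ is {\bf saturated} if a countable system of equations with coefficients in $\Gamma$ has a solution in $\Gamma$ whenever each of its finite subsystems has one.
\end{Def}

\begin{Rem}\label{dictionary}
Let $(P,Q)$ be a CW pair and let $f:Q\to K(\Gamma,1)$ be a map. After a homotopy, $f$ sends all vertices to the base point, so it labels the oriented edges of $Q$ by elements of $\Gamma$. Assign an unknown to each remaining edge of $P$, and assign to each $2$-cell of $P$ the equation read off its boundary. Then $f$ extends over $P$ if and only if this system has a solution in $\Gamma$.
\end{Rem}

\begin{Prop}\label{groups}\
\begin{enumerate}
\item[1.] If $Z$ is saturated, then so is $\pi_1(Z)$.
\item[2.] If $\Gamma$ is saturated, then so is $K(\Gamma,1)$.
\item[3.] Finite groups are saturated. For any group $N$, the quotient $N^\#$ of $N^{\N}$ by the subgroup of finitely supported sequences is saturated.
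\end{enumerate}
\end{Prop}

\begin{proof}
1. Given a countable system, let $Q$ be a wedge of circles, one for each coefficient, and let $f:Q\to Z$ represent the coefficients. Form $P$ by adding a circle for each unknown and a $2$-cell for each equation. If all finite subsystems are solvable, then $f$ is finitely extendable. An extension over $P$ gives a solution.

2. This follows from \ref{dictionary}.

3. For a finite group $\Gamma$ use the compactness of $\Gamma^{\N}$. For $N^\#$, enumerate the equations and represent the coefficients by sequences. There are $i_1<i_2<\dots$ such that, in each coordinate $i\ge i_k$, the first $k$ equations have a solution in $N$. Using such a solution for $i_k\le i<i_{k+1}$ solves the whole system in $N^\#$.
\end{proof}

\section{Expansions of complexes}

In this section we enlarge a complex $L$ without making any extension problem for maps to $L$ easier.

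\begin{Def}
An inclusion $L\subset M$ of a subcomplex is {\bf pure} if $L$ is a retract of $L\cup F$ for every finite subcomplex $F$ of $M$.

Let $\KK$ be a set of complexes. A {\bf $\KK$-expansion} of $L$ is the last term $Z=Z_\lambda$ of a well-ordered chain of complexes $\{Z_\alpha\}_{\alpha\le\lambda}$ in which $Z_0=L$, limit terms are unions, and each step is of one of two kinds:
\begin{enumerate}
\item[a.] $Z_{\alpha+1}$ is obtained by attaching the unreduced cone over $\Sigma^nK$ along a cellular map $\Sigma^nK\to Z_\alpha$, where $K\in\KK$ and $n\ge0$;
\item[b.] $Z_\alpha\subset Z_{\alpha+1}$ is pure.
\end{enumerate}
The expansion is {\bf conical} if all steps are of kind a).
\end{Def}

\begin{Prop}\label{exist}
For every complex $L$ and every set $\KK$ of complexes there exist
\begin{enumerate}
\item[1.] a conical $\KK$-expansion of $L$ which is $\KK$-null;
\item[2.] a $\KK$-expansion of $L$ which is $\KK$-null and saturated.
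\end{enumerate}
\end{Prop}

\begin{proof}
In the definition of a saturated complex it is enough to consider cellular maps, and pairs $(P,Q)$ in which each component of $P$ meets $Q$. Such countable pairs form a set up to isomorphism. If $f:Q\to M$ is cellular and finitely extendable, then $M\subset M\cup_fP$ is pure, since an extension of $f$ over $Q\cup F$ is a retraction of $M\cup_f(Q\cup F)$ onto $M$. This remains true if $M$ is replaced by a larger complex.

Given $M$, attach to it, one at a time, a cone along each cellular map $\Sigma^nK\to M$ with $K\in\KK$, and a copy of $P$ along each finitely extendable cellular map $Q\to M$. The result $M'$ is a $\KK$-expansion of $M$.

Choose an uncountable regular cardinal $\kappa$ greater than the number of cells of each $K\in\KK$. Put $M_0=L$ and $M_{\beta+1}=M_\beta'$, take unions at limit ordinals, and let $Z=M_\kappa$. Any map $\Sigma^nK\to Z$ has its image in some $M_\beta$, $\beta<\kappa$, and is null-homotopic in $M_{\beta+1}$. If $f:Q\to Z$ is cellular and finitely extendable, choose an extension over each of the countably many complexes $Q\cup F$. All of them have images in a single $M_\beta$, so $f$ extends to a map $P\to M_{\beta+1}$. This proves 2). For 1) attach only the cones.
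\end{proof}

\begin{Rem}\label{nullif}
For $\KK=\{K\}$, the complex in 1) is the {\bf nullification} $P_KL$ of \cite{Bou} and \cite{Far}. If $M$ is any conical $\{K\}$-expansion of $L$ and $Z$ is $K$-null, then $\Map(M,Z)\to\Map(L,Z)$ is a weak equivalence. Indeed, each step gives a pull-back of the fibration $\Map(\mathrm{Cone}(\Sigma^nK),Z)\to\Map(\Sigma^nK,Z)$, which is a weak equivalence.
\end{Rem}

The next lemma is well known.

\begin{Lem}\label{susp}
If $K\in AE(X)$, then $\Sigma K\in AE(X)$.
\end{Lem}

\begin{proof}
Use the unreduced suspension, with its height function to $[-1,1]$. Given $f:A\to\Sigma K$, extend the height of $f$ to $t:X\to[-1,1]$. Extend $f:A\cap t^{-1}(0)\to K$ over $t^{-1}(0)$. Then extend over $t^{-1}[0,1]$ and $t^{-1}[-1,0]$ with values in the two cones.
\end{proof}

\begin{Prop}\label{faithful}
Suppose $X$ is compact, $\KK\subset AE(X)$, and $Z$ is a $\KK$-expansion of $L$. If $A$ is closed in $X$ and $f:A\to L$ extends to a map $X\to Z$, then $f$ extends to a map $X\to L$.
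\end{Prop}

\begin{proof}
Let $\alpha$ be least such that $f$ has an extension $h:X\to Z_\alpha$. Since $h(X)$ lies in a finite subcomplex, $\alpha$ is not a limit ordinal. Suppose $\alpha=\beta+1$. If $Z_\beta\subset Z_\alpha$ is pure, composing $h$ with a retraction gives an extension into $Z_\beta$.

Otherwise $Z_\alpha$ is obtained by attaching a cone over $W=\Sigma^nK$, and $W\in AE(X)$ by \ref{susp}. Cut the cone at half its height. This gives $Z_\alpha=N\cup C$, where $N$ is the mapping cylinder of $W\to Z_\beta$, $C$ is a cone, and $N\cap C=W$. Extend $h:h^{-1}(W)\to W$ to a map $h^{-1}(C)\to W$. Together with $h|h^{-1}(N)$ it gives an extension $h':X\to N$ of $f$, and $N$ retracts onto $Z_\beta$.

Both cases contradict the choice of $\alpha$. Hence $\alpha=0$.
\end{proof}

\begin{Cor}\label{suff}
Suppose $X$ is compact, $\KK\subset AE(X)$, and $Z$ is a $\KK$-expansion of $L$. If the inclusion $L\to Z$ is null-homotopic on every finite subcomplex, then $L\in AE(X)$.
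\end{Cor}

\begin{proof}
A map $A\to L$ has its image in a finite subcomplex. So it is null-homotopic in $Z$ and extends to $X\to Z$. Apply \ref{faithful}.
\end{proof}

For conical expansions compactness can be dropped. This is used only in \ref{metric}.

\begin{Prop}\label{compress}
Suppose $X$ is metrizable, $A$ is closed in $X$, $\KK\subset AE(X)$, and $Z$ is a conical $\KK$-expansion of $L$. Every map $h:(X,A)\to(Z,L)$ is homotopic rel $A$ to a map into $L$.
\end{Prop}

\begin{proof}
We use induction on the length $\lambda$ of the expansion, for all such pairs $(X,A)$ at once. If $\lambda=\beta+1$, construct $h'$ as in \ref{faithful}. It is homotopic to $h$ rel $h^{-1}(N)$ because $C$ is contractible. Deform $N$ onto $Z_\beta$ and use the inductive hypothesis.

Let $\lambda$ be a limit ordinal. Each point of $X$ has a neighborhood which $h$ maps into a finite subcomplex, for otherwise the image of some convergent sequence would meet infinitely many cells. By paracompactness there is a locally finite closed cover $\{X_\alpha\}_{\alpha<\lambda}$ of $X$ with $h(X_\alpha)\subset Z_\alpha$.

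Start with the stationary homotopy on $A$. We extend it over the sets $X_\alpha$ in increasing order, so that on $X_\alpha$ it starts at $h$, has values in $Z_\alpha$, and ends in $L$. At stage $\alpha$ it is already given on the closed set $D=X_\alpha\cap(A\cup\bigcup_{\beta<\alpha}X_\beta)$, with values in $Z_\alpha$. Extend it to a homotopy of $h|X_\alpha$ in $Z_\alpha$. The final map sends $D$ to $L$, so by the inductive hypothesis it can be deformed into $L$ rel $D$, within $Z_\alpha$. On $D$, the concatenation of these two homotopies differs from the given one only by a change of parameter. The homotopy extension theorem for the pair $(X_\alpha\times I,\,D\times I\cup X_\alpha\times\partial I)$ removes the difference.

The resulting homotopy on $X$ is continuous because the cover is locally finite.
\end{proof}

\section{Classification of extension types}

The first two lemmas are a version of the construction of Levin \cite{Lev} (see also \cite{DW} and \cite[Section 3]{CDSVV}). We give the proofs because in \ref{uncountable} the target must change during the construction.

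\begin{Def}
A {\bf problem} in $Z$ is a triple $(P,Q,f)$, where $(P,Q)$ is a pair of compact polyhedra and $f:Q\to Z$ is a map. It is {\bf solvable} if $f$ extends over $P$. Its {\bf pull-back} along a PL map $q:P'\to P$ is $(P',q^{-1}(Q),f\circ q)$.
\end{Def}

\begin{Lem}\label{step}
Suppose $K$ is countable, $Z$ is saturated and $K$-null, and $(P,Q,f)$ is an unsolvable problem in $Z$. Let $g:B\to K$ be a map of a subpolyhedron of $P$. There are a compact polyhedron $P'$, a PL map $q:P'\to P$, and a map $r:P'\to K$ such that the pull-back problem is unsolvable and $r\simeq g\circ q$ on $q^{-1}(\Int B)$.
\end{Lem}

\begin{proof}
We may assume that $K$ is a countable simplicial complex and $g$ is PL. Put $C=P\setminus\Int B$ and
$$E=\mathrm{graph}(g)\cup(C\times K)\subset P\times K.$$
Let $q:E\to P$ and $r:E\to K$ be the projections, and put $E_Q=q^{-1}(Q)$. Clearly $r=g\circ q$ on $q^{-1}(\Int B)$.

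The space $P$ is the union of $B$ and $C$ along $B\cap C$. The space $E$ is the union of a copy of $B$ and $C\times K$ along a copy of $B\cap C$. Since $Z$ is $K$-null, $\Map(C,Z)\to\Map(C\times K,Z)$ is a weak equivalence. Comparing the two homotopy pull-back squares of mapping spaces shows that $q^*:\Map(P,Z)\to\Map(E,Z)$ is a weak equivalence. For the same reason so is $q^*:\Map(Q,Z)\to\Map(E_Q,Z)$.

Suppose $f\circ q:E_Q\to Z$ extends over $E$. The extension is homotopic to $h\circ q$ for some $h:P\to Z$, and then $h|Q\simeq f$. This is impossible, as the problem is unsolvable.

Write $K$ as an increasing union of finite subcomplexes $K_i\supset g(B)$. The compact polyhedra $E_i=E\cap(P\times K_i)$ exhaust the countable CW pair $(E,E_Q)$. Since $Z$ is saturated, there is $i$ such that $f\circ q$ does not extend over $E_Q\cup E_i$. Take $P'=E_i$.
\end{proof}

Consider an inverse sequence $P_0\leftarrow P_1\leftarrow\cdots$ of compact triangulated polyhedra and PL maps $q^m_n:P_m\to P_n$. A {\bf task} on $P_n$ is a subcomplex $B$ of an iterated barycentric subdivision of $P_n$, together with the homotopy class of a map $g:B\to K$. The sequence is {\bf $K$-complete} if for every such task there are $m>n$ and $r:P_m\to K$ with $r\simeq g\circ q^m_n$ on $(q^m_n)^{-1}(\Int B)$.

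If $K$ is countable, each $P_n$ carries countably many tasks. Fix a surjection $m\mapsto(n(m),j(m))$ of $\N$ onto $\N^2$ with $n(m)\le m$. By the {\bf $m$-th task} we mean the pull-back to $P_m$ of the $j(m)$-th task on $P_{n(m)}$. If each $P_{m+1}$ is obtained by applying \ref{step} to the $m$-th task, then the sequence is $K$-complete.

\begin{Lem}\label{limit}
Let $X=\varprojlim P_n$, with projections $q_n:X\to P_n$.
\begin{enumerate}
\item[1.] If the sequence is $K$-complete, then $K\in AE(X)$.
\item[2.] If the pull-backs of a problem $(P_0,Q,f)$ to all $P_n$ are unsolvable, then $f\circ q_0$ does not extend from $q_0^{-1}(Q)$ over $X$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use the continuity of homotopy classes: $[\varprojlim Y_n,M]=\varinjlim[Y_n,M]$ for an inverse sequence of compacta $Y_n$ and a complex $M$.

1. Let $A$ be closed in $X$ and let $\varphi:A\to K$ be a map. Since $A=\varprojlim q_n(A)$, there are $n$ and a map $g$ of a neighborhood of $q_n(A)$ to $K$ such that $\varphi\simeq g\circ q_n|A$. That neighborhood contains a subcomplex $B$ of an iterated barycentric subdivision with $q_n(A)\subset\Int B$. Take $r:P_m\to K$ for the task $(B,g|B)$. Then $r\circ q_m|A\simeq\varphi$, so $\varphi$ extends.

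2. Put $Q_n=(q^n_0)^{-1}(Q)$, so that $q_0^{-1}(Q)=\varprojlim Q_n$. An extension would be homotopic to $h\circ q_n$ for some map $h$ defined on $P_n$. Then $h\circ q^m_n\simeq f\circ q^m_0$ on $Q_m$ for large $m$, and the pull-back to $P_m$ would be solvable.
\end{proof}

\begin{Thm}\label{main}
If $K$ is a countable complex and $L$ is any complex, then the following conditions are equivalent:
\begin{enumerate}
\item[1.] $K\le L$.
\item[2.] $K\in AE(X)$ implies $L\in AE(X)$ for all compacta $X$.
\item[3.] Every map from $L$ to a saturated $K$-null complex is null-homotopic on each finite subcomplex of $L$.
\end{enumerate}
If $L$ is countable, they are also equivalent to:
\begin{enumerate}
\item[4.] Every saturated $K$-null complex is $L$-null.
\end{enumerate}
In particular, two countable complexes have the same extension type if and only if the same saturated complexes are null for them.
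\end{Thm}

\begin{proof}
1)$\implies$2) and 4)$\implies$3) are trivial.

2)$\implies$3). Suppose $Z$ is saturated and $K$-null, and $u:L\to Z$ is essential on a finite subcomplex $F$. Choose a homotopy equivalence $e:Q\to F$ from a compact polyhedron, and let $P_0$ be the cone over $Q$. The problem $(P_0,Q,u\circ e)$ is unsolvable. Repeated use of \ref{step} gives a $K$-complete sequence on which all its pull-backs are unsolvable. By \ref{limit}, the limit $X$ satisfies $K\in AE(X)$ and $u\circ e\circ q_0$ does not extend over $X$. Hence $e\circ q_0$ does not extend to a map $X\to L$, contrary to 2).

3)$\implies$1). By \ref{exist} there is a saturated $K$-null $\{K\}$-expansion $Z$ of $L$. Apply 3) to the inclusion $L\to Z$ and use \ref{suff}.

1)$\implies$4). Let $Z$ be saturated and $K$-null. By \ref{susp}, $K\le\Sigma^nL$ for all $n\ge0$. By 3), applied to $\Sigma^nL$, every map $\Sigma^nL\to Z$ is finitely extendable over the cone. The cone is countable, so the map is null-homotopic.
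\end{proof}

For finite $K$ saturation is not needed.

\begin{Thm}\label{finite}
If $K$ is a finite complex and $L$ is any complex, then the following conditions are equivalent:
\begin{enumerate}
\item[1.] $K\le L$.
\item[2.] $P_KL$ is contractible.
\item[3.] Every $K$-null complex is $L$-null.
\end{enumerate}
\end{Thm}

\begin{proof}
2)$\implies$3) follows from \ref{nullif}, and 3)$\implies$1) from \ref{main}.

1)$\implies$2). Put $M=P_KL$ and let $Z=Z_\lambda$ be a saturated $K$-null $\{K\}$-expansion of $M$. We show by induction that $M\subset Z_\alpha$ is pure for all $\alpha$. Purity is preserved by compositions and increasing unions, so only a step of kind a) needs attention. A finite subcomplex of $Z_{\alpha+1}$ then lies in $F\cup\mathrm{Cone}(\Sigma^nK)$, where $F\subset Z_\alpha$ is finite and contains the image of the attaching map. A retraction $M\cup F\to M$ extends over the cone because $M$ is $K$-null.

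Thus $M\subset Z$ is pure. By \ref{main} each finite subcomplex of $L$ contracts in $Z$, hence also in $M$.

Since $K$ is finite, induction along the expansion shows that each finite subcomplex of $M$ lies in a subcomplex $F'$ which is a finite conical $\{K\}$-expansion of a finite connected subcomplex $F$ of $L$. By \ref{nullif}, $\Map(F',M)\to\Map(F,M)$ is a weak equivalence. As $F$ contracts in $M$, so does $F'$. Therefore all homotopy groups of $M$ vanish.
\end{proof}

The countability of $K$ in \ref{main} cannot be removed by choosing other test complexes.

\begin{Prop}\label{sharp}
There is no class $\mathcal Z$ of complexes such that, for all $K$ and all countable $L$, one has $K\le L$ if and only if every $K$-null member of $\mathcal Z$ is $L$-null.
\end{Prop}

\begin{proof}
For a set $S$, let $L_S$ be the bar construction of the group of finitely supported even permutations of $S$. If $S\supset\N$, then $L_\N\subset L_S$ is pure. Indeed, a finite subcomplex lies in some $L_T$ with $T$ finite, and an injection $T\to\N$ fixing $T\cap\N$ gives a retraction $L_\N\cup L_T\to L_\N$. Hence $L_S\le L_\N$ by \ref{faithful}.

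Suppose $\mathcal Z$ exists. Let $Z\in\mathcal Z$ be $S^2$-null, that is, aspherical. Choose $S\supset\N$ of cardinality greater than that of $\pi_1(Z)$. The group $\pi_1(L_S)$ is simple, so it has no non-trivial homomorphism to $\pi_1(Z)$. Thus $Z$ is $L_S$-null, and therefore $L_\N$-null. It follows that $S^2\le L_\N$. This is false, since $S^2\in AE(I^2)$ and $L_\N\notin AE(I^2)$.
\end{proof}

\section{Hurewicz theorems for arbitrary complexes}

\begin{Def}
An Abelian group is {\bf small} if it is countable and has torsion-free rank at most $1$.
\end{Def}

All groups in a Bockstein basis are small. We will use the universal coefficient sequence
\begin{equation}\label{uct}
0\to\Ext(H,\pi_{n+1}(Z))\to[M(H,n),Z]\to\Hom(H,\pi_n(Z))\to0,
\end{equation}
where $n\ge2$ and homotopy classes are pointed.

\begin{Lem}\label{small}
Suppose $H$ is small and $Z$ is $\{K(H,1),M(H,2)\}$-null. Then:
\begin{enumerate}
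\item[1.] $\Ext(H,\pi_2(Z))=0$, and $\pi_2(Z)$ is uniquely $p$-divisible whenever $H$ has $p$-torsion.
\item[2.] Every homomorphism $H\to\pi_1(Z)$ is trivial.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $R$ be obtained from $\Z$ by inverting the primes $p$ for which $H$ has $p$-torsion. We begin with two algebraic facts.

a. {\it If $\Hom(H,\pi)=\Ext(H,\pi)=0$ for an Abelian group $\pi$, then $\pi$ is an $R$-module.} If $H$ has $p$-torsion, it has a direct summand $\Z/p^k$ with $1\le k\le\infty$ (see \cite[\S27]{Fu}). For finite $k$ the hypothesis says that multiplication by $p^k$ on $\pi$ is bijective. The case $k=\infty$ reduces to $k=1$ by the exact sequence $0\to\Z/p\to\Z/p^\infty\to\Z/p^\infty\to0$.

b. {\it If $\pi$ is an $R$-module with any action of $H$, then $H^i(H;\pi)=0$ for $i\ge3$.} Write $H$ as the union of an increasing sequence of finitely generated subgroups $C_j$. The order of $\Tor(C_j)$ is invertible in $R$, and $C_j/\Tor(C_j)$ is trivial or infinite cyclic. Hence $H^i(C_j;\pi)=0$ for $i\ge2$. Now apply the Milnor sequence
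$$0\to{\varprojlim}^1H^{i-1}(C_j;\pi)\to H^i(H;\pi)\to\varprojlim H^i(C_j;\pi)\to0.$$

Put $\pi_n=\pi_n(Z)$. By \eqref{uct}, $\Hom(H,\pi_n)=0$ for $n\ge2$ and $\Ext(H,\pi_n)=0$ for $n\ge3$. By a), $\pi_n$ is an $R$-module for $n\ge3$.

Let $\widetilde Z$ be the universal cover of $Z$. The obstructions to lifting a map $K(H,1)\to K(\pi_2,2)$ through $\widetilde Z\to K(\pi_2,2)$ lie in $H^{n+1}(H;\pi_n)$, $n\ge3$, and they vanish by b). Every map $K(H,1)\to\widetilde Z$ is null-homotopic, since its projection to $Z$ is. Hence $H^2(H;\pi_2)=0$ for the trivial action, and so $\Ext(H,\pi_2)=0$. By a), $\pi_2$ is an $R$-module too. This proves 1).

A homomorphism $H\to\pi_1$ gives a map $K(H,1)\to K(\pi_1,1)$. The obstructions to lifting it to $Z$ lie in the groups $H^{n+1}(H;\pi_n)$, $n\ge2$, with twisted coefficients. These vanish by b). The lift is null-homotopic, so the homomorphism is trivial.
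\end{proof}

\begin{Lem}\label{obstruction}
Suppose $Z$ is $M(H_n(L),n)$-null for all $n\ge2$, and $\Ext(H_1(L),\pi_2(Z))=0$. A map $L\to Z$ which is trivial on $\pi_1$ is null-homotopic.
\end{Lem}

\begin{proof}
Lift the map to $\widetilde Z$. The obstructions to a null-homotopy lie in
$$H^n(L;\pi_n(Z))\cong\Hom(H_n(L),\pi_n(Z))\oplus\Ext(H_{n-1}(L),\pi_n(Z)),\quad n\ge2.$$
The second summand for $n=2$ vanishes by assumption. All the others vanish by \eqref{uct}.
\end{proof}

\begin{Def}
A group $G$ is a {\bf Hurewicz group} if the following holds for every saturated group $\Gamma$: if all homomorphisms $H\to\Gamma$ with $H\in\sigma(G^{ab})$ are trivial, then so are all homomorphisms $G\to\Gamma$.
\end{Def}

Condition 1) below was known for simply connected complexes \cite{Dr} and for nilpotent complexes (\cite{CD}; see also \cite{Dy2} and \cite{CDMV}). Dydak and Levin proved it for the projective plane \cite{DL1} and for the standard Moore spaces $M(\Z/m,1)$ \cite{DL2}.

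\begin{Thm}\label{hurewicz}
The following conditions are equivalent for any complex $L$:
\begin{enumerate}
\item[1.] $L\in AE(X)$ is equivalent to $SP(L)\in AE(X)$ for all finite-dimensional compact spaces $X$.
\item[2.] $L\in AE(X)$ is equivalent to $SP(L)\in AE(X)$ for all compacta $X$ of dimension at most $2$.
\item[3.] $\pi_1(L)$ is a Hurewicz group.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $G=\pi_1(L)$, so that $H_1(L)=G^{ab}$. 1)$\implies$2) is trivial.

2)$\implies$3). Suppose $\Gamma$ is saturated, all homomorphisms to $\Gamma$ from members of $\sigma(G^{ab})$ are trivial, and some homomorphism $G\to\Gamma$ is not. Consider the countable complex
$$W=S^2\vee\bigvee_{H\in\sigma(G^{ab})}K(H,1).$$
The complex $K(\Gamma,1)$ is $W$-null, and it is saturated by \ref{groups}. The map $L\to K(\Gamma,1)$ given by our homomorphism is essential on a finite subcomplex. By \ref{main} there is a compactum $X$ with $W\in AE(X)$ and $L\notin AE(X)$.

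Each wedge summand is a retract of $W$. Hence $\dim(X)\le2$, and $\dim_{H_1(L)}(X)\le1$ by \ref{bock}. For $n\ge2$ one has $\dim_{H_n(L)}(X)\le\dim(X)\le n$. So $SP(L)\in AE(X)$ by \ref{dran}, contrary to 2).

3)$\implies$1). By \ref{dran}, $L\in AE(X)$ always implies $SP(L)\in AE(X)$. Suppose $X$ is compact and finite-dimensional, and $SP(L)\in AE(X)$. Put
$$\KK=\{K(H,1),\,M(H,2)\mid H\in\sigma(G^{ab})\}\cup\{M(H_n(L),n)\mid n\ge2\}.$$
Then $\KK\subset AE(X)$ by \ref{dran} and \ref{bock}. Let $Z$ be a saturated $\KK$-null $\KK$-expansion of $L$.

The group $\pi_1(Z)$ is saturated by \ref{groups}. By \ref{small} it receives no non-trivial homomorphism from a member of $\sigma(G^{ab})$. Therefore the inclusion $L\to Z$ is trivial on $\pi_1$.

Next we show $\Ext(G^{ab},\pi_2(Z))=0$. Put $T=\Tor(G^{ab})$. If $T$ has $p$-torsion, then $\Z/p^\infty\in\sigma(G^{ab})$, so $\pi_2(Z)$ is uniquely $p$-divisible by \ref{small}. Hence $\Ext(T,\pi_2(Z))=0$. If $G^{ab}\ne T$, then $\Q\in\sigma(G^{ab})$, so $\Ext(\Q,\pi_2(Z))=0$ by \ref{small}. The group $G^{ab}/T$ embeds in a direct sum of copies of $\Q$, so $\Ext(G^{ab}/T,\pi_2(Z))=0$ as well. The claim follows from the exact sequence for $\Ext$.

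By \ref{obstruction} the inclusion $L\to Z$ is null-homotopic, and $L\in AE(X)$ by \ref{suff}.
\end{proof}

To recognize Hurewicz groups we use the following condition on a group $G$:
\begin{itemize}
\item[$(*)$] every non-trivial quotient of $G$ receives a non-trivial homomorphism from $G^{ab}$.
\end{itemize}

\begin{Prop}\label{star}\
\begin{enumerate}
\item[1.] A group satisfying $(*)$ is a Hurewicz group.
\item[2.] A Hurewicz group with finitely generated Abelianization satisfies $(*)$.
\item[3.] Nilpotent groups and finite solvable groups satisfy $(*)$.
\end{enumerate}
\end{Prop}

\begin{proof}
1. We verify 2) of \ref{hurewicz} for $L=K(G,1)$. Suppose $\dim(X)\le2$ and $SP(L)\in AE(X)$. Then $\KK=\{S^2,K(G^{ab},1)\}\subset AE(X)$. A $\KK$-null $\KK$-expansion $Z$ of $L$ is aspherical, and all homomorphisms $G^{ab}\to\pi_1(Z)$ are trivial. By $(*)$ the image of $G$ in $\pi_1(Z)$ is trivial. So $L\to Z$ is null-homotopic, and $L\in AE(X)$ by \ref{suff}.

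2. If $G^{ab}$ is infinite, it maps onto $\Z$ and $(*)$ holds. Suppose $G^{ab}$ is finite and $(*)$ fails for a quotient $N$. Then $N$ has no element of order $p$ for any prime $p$ dividing $|G^{ab}|$. The same is true of the saturated group $N^\#$ of \ref{groups}. The set $\sigma(G^{ab})$ consists of $\Z/p$ and $\Z/p^\infty$ for these primes, so its members map trivially to $N^\#$. But $N$ embeds diagonally in $N^\#$. Hence $G$ is not a Hurewicz group.

3. Let $N$ be a non-trivial quotient of $G$. It suffices to find a non-trivial homomorphism $N\to N$ with Abelian image. If $N$ is Abelian, take the identity. If $N$ is nilpotent and not Abelian, take $x\mapsto[x,z]$, where $z$ lies in the second center of $N$ but not in the center. If $N$ is finite and solvable, it maps onto some $\Z/p$, and $\Z/p$ embeds in $N$.
\end{proof}

Combining \ref{hurewicz} and \ref{star} gives the following. For $2$-dimensional compacta and aspherical $L$, part 1) is in \cite{Mit}.

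\begin{Cor}\label{explicit}\
\begin{enumerate}
\item[1.] If $\pi_1(L)$ is nilpotent, or finite and solvable, then for every finite-dimensional compact $X$ one has $L\in AE(X)$ if and only if $\dim_{H_n(L)}(X)\le n$ for all $n\ge1$.
\item[2.] Suppose $H_1(L)$ is finitely generated. The conclusion of 1) holds for $L$ if and only if either $H_1(L)$ is infinite, or every non-trivial quotient of $\pi_1(L)$ has an element of prime order dividing $|H_1(L)|$.
\end{enumerate}
\end{Cor}

\begin{Rem}
In 1) one cannot replace ``nilpotent'' by ``metabelian'' or by ``virtually Abelian''. The fundamental group of the Hantzsche--Wendt flat $3$-manifold $L$ is torsion-free and has a normal subgroup $\Z^3$ with quotient $\Z/2\oplus\Z/2$, while $H_1(L)=\Z/4\oplus\Z/4$. So there is a $2$-dimensional compactum $X$ with $SP(L)\in AE(X)$ and $L\notin AE(X)$.
\end{Rem}

For suspensions, the finite-dimensionality of $X$ can be replaced by a condition which is also necessary. We need the following theorem of Bousfield and of Dror Farjoun and Smith.

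\begin{Thm}[see \cite{Bou}, \cite{FS}, \cite{Far}]\label{GEM}
If $W$ is the suspension of a complex, then for every complex $M$ the homotopy fiber of $P_{\Sigma W}M\to P_WM$ is weakly equivalent to a product of Eilenberg--MacLane spaces of Abelian groups.
\end{Thm}

\begin{Thm}\label{infdim}
Suppose $X$ is any compact space and $W$ is the suspension of a complex. Then $W\in AE(X)$ if and only if $SP(W)\in AE(X)$ and $\Sigma^mW\in AE(X)$ for some $m\ge0$.
\end{Thm}

\begin{proof}
Necessity follows from \ref{dran}. By the same theorem, $SP(W)\in AE(X)$ implies $SP(\Sigma^jW)\in AE(X)$ for all $j\ge0$. By descending induction it is therefore enough to prove sufficiency for $m=1$.

Put $Z=P_{\Sigma W}W$. Since $P_WW$ is contractible, \ref{GEM} shows that $Z$ is weakly equivalent to a product of Eilenberg--MacLane spaces. So $Z\to SP(Z)$ has a left homotopy inverse, and the inclusion $W\to Z$ factors up to homotopy through $SP(W)$. Hence every map from a closed subset of $X$ to $W$ extends to $X\to Z$. Apply \ref{faithful} with $\KK=\{\Sigma W\}$.
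\end{proof}

\section{Applications}

We first turn to metrizable spaces. Nilpotent complexes whose first homology group is finitely generated or torsion were treated in \cite{CDMV}.

\begin{Thm}\label{metric}
Suppose $\pi_1(L)$ satisfies $(*)$ and $H_1(L)$ is a direct sum of small groups. If $X$ is metrizable and finite-dimensional, then $L\in AE(X)$ if and only if $\dim_{H_n(L)}(X)\le n$ for all $n\ge1$.
\end{Thm}

\begin{proof}
Necessity is part of \ref{dran}. Assume the inequalities, and write $H_1(L)=\bigoplus_sG_s$ with each $G_s$ small. Let $\KK$ consist of all $K(G_s,1)$, all $M(G_s,2)$, and all $M(H_n(L),n)$, $n\ge2$. Since $G_s$ is a direct summand, $\dim_{G_s}(X)\le1$. So $\KK\subset AE(X)$ by \ref{dran}.

Let $Z$ be a conical $\KK$-null $\KK$-expansion of $L$. By \ref{small}, $\Ext(H_1(L),\pi_2(Z))=0$ and all homomorphisms $H_1(L)\to\pi_1(Z)$ are trivial. By $(*)$ the inclusion $L\to Z$ is trivial on $\pi_1$, so it is null-homotopic by \ref{obstruction}. Thus every map from a closed subset of $X$ to $L$ extends to $X\to Z$. Apply \ref{compress}.
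\end{proof}

The next result solves Problem 1.2 of \cite{DL2}, where the case of the standard $M(\Z/m,1)$ was proved.

\begin{Cor}\label{moore}
Suppose $M$ is a Moore space of type $(G,1)$ with Abelian fundamental group. Then $M\in AE(X)$ for every finite-dimensional metrizable $X$ with $\dim_G(X)\le1$.
\end{Cor}

\begin{proof}
By \ref{metric} it suffices to show that $G$ is a direct sum of small groups. Since $\pi_1(M)=G$ and $H_2(M)=0$, Hopf's theorem gives $\Lambda^2G=H_2(G)=0$. Hence the vector spaces $G\otimes\Q$ and $G/pG$ have dimension at most $1$.

Write $G=D\oplus G_0$, where $D$ is the maximal divisible torsion subgroup. It is a direct sum of groups $\Z/p^\infty$. The $p$-torsion subgroup $T_p$ of $G_0$ is pure in $G$, so $T_p/pT_p$ embeds in $G/pG$. Therefore a basic subgroup of $T_p$ is cyclic. Being pure and finite, it is a direct summand of $T_p$ (see \cite[\S27, \S32]{Fu}). Its complement is divisible, hence zero. So all $T_p$ are finite and $G_0$ is small.
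\end{proof}

The {\bf extension dimension} of a compact space $X$ is the least extension type in $AE(X)$. It exists by a theorem of Dranishnikov (see \cite[1.3]{Dy1}). Dydak \cite[10.5]{Dy2} proved that the least type among the infinite symmetric products in $AE(X)$ has a countable representative. We show that this fails for the extension dimension itself.

The {\bf Pontryagin surface} $\Pi$ is the limit of the following sequence of triangulated closed surfaces. Start with $S_0=S^2$. Obtain $S_{n+1}$ by replacing each triangle $\Delta$ of $S_n$ with a M\"obius band having the same boundary. The bonding map is the identity on the $1$-skeleton of $S_n$ and sends each band to its triangle. Triangulate $S_{n+1}$ so that the bands are subcomplexes and the images of all triangles in $S_0,\dots,S_n$ have diameter less than $1/(n+1)$. The bonding maps induce isomorphisms on $H^2(-;\Z/2)$, so $\dim_{\Z/2}(\Pi)=2$.

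The argument for the next proposition is of the kind used for perfect groups in \cite{DR}.

\begin{Prop}\label{pont}
$L\in AE(\Pi)$ if and only if every element of $\pi_1(L)$ is a product of squares.
\end{Prop}

\begin{proof}
The condition says that $H_1(L)$ is $2$-divisible. If it fails, then $\Z/2\in\sigma(H_1(L))$, and $L\notin AE(\Pi)$ by \ref{dran} and \ref{bock}.

Suppose it holds. Let $A$ be closed in $\Pi$ and let $\varphi:A\to L$ be a map. By continuity and the choice of triangulations, there is $n$ such that $\varphi\simeq g\circ q_n|A$, where $g$ is defined on the union $B$ of the triangles of $S_n$ meeting $q_n(A)$. Extend $g$ over the $1$-skeleton of $S_n$.

For $m>n$, a triangle $\Delta$ of $S_n$ is replaced in $S_m$ by a disk $\Delta_m$ with $j\ge m-n$ crosscaps. The boundary of $\Delta_m$ represents $x_1^2\cdots x_j^2$ for a free basis $x_1,\dots,x_j$ of $\pi_1(\Delta_m)$. Hence, for large $m$, the map $g|\partial\Delta$ extends over $\Delta_m$ for every $\Delta\not\subset B$. On the remaining $\Delta_m$ use $g\circ q^m_n$. This gives $r:S_m\to L$ with $r\circ q_m|A\simeq\varphi$.
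\end{proof}

\begin{Lem}\label{wreath}
For every finite $2$-group $G$ and every $k\ge0$ there is a finite $2$-group $G'\supset G$ such that:
\begin{enumerate}
\item[1.] every element of $G$ is a product of squares in $G'$;
\item[2.] every subgroup of $G'$ generated by $G$ and $k$ further elements retracts onto $G$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $V=(\Z/2)^{k+1}$. Let $S$ be the disjoint union of the two-point $V$-sets $V/U$, where $U$ runs over the subgroups of index $2$. Put $G'=G^S\rtimes V$, and identify $G$ with the constant functions in $G^S$.

1. Let $g\in G$ and let $\{s,vs\}$ be an orbit. If $a\in G^S$ equals $g$ at $s$ and $1$ elsewhere, then $(av)^2$ equals $g$ on that orbit and $1$ elsewhere. The product of these squares over all orbits is the constant function $g$.

2. Such a subgroup lies in $G^S\rtimes U$ for some $U$ of index $2$. The group $U$ fixes a point $s\in S$. So $au\mapsto a(s)$ is a homomorphism $G^S\rtimes U\to G$, and it is the identity on $G$.
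\end{proof}

\begin{Thm}\label{uncountable}
For every countable CW complex $K\in AE(\Pi)$ there are a countable complex $L\in AE(\Pi)$ and a compactum $Y$ with $K\in AE(Y)$ and $L\notin AE(Y)$. Thus no countable CW complex represents the extension dimension of $\Pi$.
\end{Thm}

\begin{proof}
Since $\Pi$ is a non-degenerate continuum, $K$ is connected. By \ref{pont}, $\pi_1(K)$ does not map onto $\Z/2$, so all its homomorphisms to finite $2$-groups are trivial. Hence, for a finite $2$-group $G$, the complex $K(G,1)$ is $K$-null. It is saturated by \ref{groups}. We use bar constructions, so that subgroups give subcomplexes.

Let $G_0=\Z/2$, let $P_0$ be a disk, and let $f:\partial P_0\to K(G_0,1)$ be essential. We construct an inverse sequence $\{P_m\}$ and finite $2$-groups $G_0\subset G_1\subset\cdots$ so that the pull-back of $(P_0,\partial P_0,f)$ to $P_m$ is unsolvable in $K(G_m,1)$.

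Given $P_m$ and $G_m$, apply \ref{step} to the $m$-th task with $Z=K(G_m,1)$. This gives $P_{m+1}$, on which the problem is unsolvable in $K(G_m,1)$. Obtain $G_{m+1}$ from $G_m$ by \ref{wreath}, with $k$ the number of edges of $P_{m+1}$. By \ref{dictionary}, the problem on $P_{m+1}$ is a system of equations in at most $k$ unknowns with coefficients in $G_m$. A solution in $G_{m+1}$ would retract to a solution in $G_m$. So the problem is unsolvable in $K(G_{m+1},1)$.

Put $L=\bigcup_mK(G_m,1)$ and $Y=\varprojlim P_m$. Then $L\in AE(\Pi)$ by \ref{wreath} and \ref{pont}. A solution of the problem on $P_n$ with values in $L$ would lie in some $K(G_m,1)$, $m\ge n$, and would pull back to a solution on $P_m$. So there is none. The sequence is $K$-complete, and \ref{limit} gives $K\in AE(Y)$ and $L\notin AE(Y)$.
\end{proof}

\section{Structure of extension algebras}

Two algebras of countable complexes are defined in \cite[3.5, 11.9]{Dy2} but not computed there. In the {\bf Unstable Extension Algebra}, $K$ and $L$ are identified if they are absolute extensors of the same finite-dimensional compacta. In the {\bf Stable Extension Algebra}, they are identified if, for some $m$, the complexes $\Sigma^mK$ and $\Sigma^mL$ are absolute extensors of the same compacta.

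The compatibility of smash products with extension types is proved in \cite[3.2, 11.8]{Dy2} either after one suspension or for finite-dimensional compacta. Neither restriction is needed.

\begin{Cor}\label{smash}
If $K_1\le K_2$ and $L_1\le L_2$ are countable complexes, then $K_1\wedge L_1\le K_2\wedge L_2$.
\end{Cor}

\begin{proof}
By symmetry and transitivity we may assume $L_1=L_2=L$. Let $Z$ be saturated, and let $Z'$ be a CW model of the component of the constant map in the space of pointed maps $L\to Z$. An extension problem for $(P,Q)$ in $Z'$ is adjoint to one for $(P_+\wedge L,Q_+\wedge L)$ in $Z$. Each finite subcomplex of $P_+\wedge L$ lies in some $F_+\wedge L$ with $F$ finite. Hence $Z'$ is saturated. Since $Z$ is $(K_i\wedge L)$-null if and only if $Z'$ is $K_i$-null, the result follows from \ref{main}.
\end{proof}

\begin{Cor}\label{unstable}
Countable complexes $K$ and $L$ are equal in the Unstable Extension Algebra if and only if, among the saturated complexes with finitely many non-zero homotopy groups, the $K$-null ones are exactly the $L$-null ones.
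\end{Cor}

\begin{proof}
Suppose $K$ and $L$ are equal in the algebra. Then $K\vee S^n\le L$ for all $n\ge1$, by the implication 2)$\implies$1) of \ref{main}. A saturated $K$-null complex with finitely many non-zero homotopy groups is $(K\vee S^n)$-null for large $n$, so it is $L$-null.

Conversely, assume the condition. Let $X$ be a compactum with $K\in AE(X)$ and $\dim(X)\le n$, where $n\ge1$. Put $\KK=\{K,S^n\}$. A saturated $\KK$-null $\KK$-expansion of $L$ has no homotopy in degrees $\ge n$, so it is $L$-null. Hence $L\in AE(X)$ by \ref{suff}. Both arguments are symmetric in $K$ and $L$.
\end{proof}

For finite complexes the Stable Extension Algebra has a complete set of numerical invariants.

\begin{Def}
The {\bf support} $\supp(K)$ of a finite complex or finite spectrum is the set of pairs $(p,n)$, with $p$ prime and $0\le n\le\infty$, for which the reduced $n$-th Morava K-theory of $K$ at $p$ is non-zero. The values $n=0$ and $n=\infty$ stand for homology with coefficients in $\Q$ and $\Z/p$.
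\end{Def}

\begin{Thm}[Hopkins--Smith \cite{HS}; see \cite{Bal} for the integral form]\label{thick}
A finite spectrum $E'$ lies in the thick subcategory generated by a finite spectrum $E$ if and only if $\supp(E')\subset\supp(E)$.
\end{Thm}

Bousfield \cite{Bou} classified the nullifications defined by finite $p$-torsion suspensions. Theorem \ref{finite} lets us carry his method over to extension theory.

\begin{Thm}\label{chromatic}
If $K$ and $L$ are finite complexes, then $K\le\Sigma L$ if and only if
$$\dim(H_*(K))\le\dim(H_*(\Sigma L))\quad\text{and}\quad\supp(L)\subset\supp(K).$$
\end{Thm}

\begin{proof}
Suppose $K\le\Sigma L$. By \ref{finite} every $K$-null complex is $\Sigma L$-null. The first condition follows from \ref{EM}. If $(p,n)\notin\supp(K)$, then the base point components of all spaces in the $\Omega$-spectrum of that Morava K-theory are $K$-null. So they are $\Sigma L$-null, and $(p,n)\notin\supp(L)$.

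Conversely, assume both conditions. Let $\mathcal T$ be the class of finite spectra which, up to a shift, are suspension spectra of finite complexes $F$ with $K\le F$. By Freudenthal's theorem, maps of finite spectra and homotopies between them are realized on finite complexes after enough suspensions. With \ref{susp}, this shows that $\mathcal T$ is closed under retracts. It also shows that $K\le\Sigma^mF$ for large $m$ whenever the suspension spectrum of $F$ lies in $\mathcal T$.

Let $C$ be the mapping cone of a map $F\to F'$, where $K\le F$ and $K\le F'$. The exact sequences
$$[\Sigma^{j+1}F,Z]\to[\Sigma^jC,Z]\to[\Sigma^jF',Z],\qquad j\ge1,$$
and \ref{finite} give $K\le\Sigma C$. So $\mathcal T$ is closed under cofibers, and it is a thick subcategory containing the suspension spectrum of $K$. By \ref{thick}, $K\le\Sigma^mL$ for some $m\ge1$.

Now let $X$ be compact with $K\in AE(X)$. Then $\Sigma^mL\in AE(X)$. Also $SP(\Sigma L)\in AE(X)$, by \ref{dran} and \ref{dydak}. Hence $\Sigma L\in AE(X)$ by \ref{infdim}.
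\end{proof}

\begin{Cor}\label{stable}
The following conditions are equivalent for finite complexes $K$ and $L$:
\begin{enumerate}
\item[1.] $K$ and $L$ are equal in the Stable Extension Algebra.
\item[2.] $\dim(H_*(K))=\dim(H_*(L))$ and $\supp(K)=\supp(L)$.
\item[3.] $\Sigma K$ and $\Sigma L$ have the same extension type.
\end{enumerate}
\end{Cor}

\begin{proof}
By \ref{main} and \ref{smash}, 1) implies that $\Sigma^mK$ and $\Sigma^mL$ have the same extension type for some $m\ge1$. Condition 2) is unchanged when both complexes are suspended. So 1)$\implies$2) and 2)$\implies$3) follow from \ref{chromatic}, and 3)$\implies$1) is trivial.
\end{proof}

\end{document}
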